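# The optimal oracle complexity of randomized robust optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase and Sumita reduce randomized max–min optimization over $n$ scenarios to $O(n^2\ln n/(\alpha\varepsilon^3\gamma))$ calls to an $\alpha$-approximation algorithm. We give a deterministic polynomial-time reduction that needs a weaker oracle and makes at most $10n\ln(6/\varepsilon)$ calls. This is optimal up to a constant factor, even among randomized algorithms. More generally, for instances of width $\rho$ we prove that the optimal number of calls is $\Theta\big(\log\binom{n+s}{n}\big)$, where $s=\min\{\rho,n\}/\varepsilon^2$. This gives a tight worst-case answer to Klein and Young's question on the iteration complexity of fractional covering. The main new tool is a centre-of-gravity method for the Gibbs measure of an entropic Moreau envelope.

## 1. Problem and results

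Let $\mathcal I$ be a finite set of solutions, and let $f=(f_1,\dots,f_n):\mathcal I\to\mathbb R_+^n$ give their payoffs in $n\ge2$ scenarios. The problem of [1] is

$$\nu^*=\max_{p\in\Delta(\mathcal I)}\ \min_{i\in[n]}\ \sum_X p_Xf_i(X),$$

where we assume $\nu^*>0$. The inner minimum is the *value* of $p$.

For $\alpha\in(0,1]$, an **$\alpha$-oracle** receives $q\in\Delta_n$. It returns a solution $X$ and the vector $f(X)$, with

$$q\cdot f(X)\ \ge\ \alpha\max_{X'\in\mathcal I}q\cdot f(X')\ \ge\ \alpha\nu^*.$$

An algorithm accesses the instance only through the oracle and outputs a distribution over the returned solutions. It **succeeds** if this distribution has value at least $(1-\varepsilon)\alpha\nu^*$, which is at least $(\alpha-\varepsilon)\nu^*$.

An instance has **width** at most $\rho$ if $f_i(X)\le\rho\alpha\nu^*$ for all $i$ and $X$. This forces $\rho\ge1/\alpha$. The setting of [1] is $\rho=\infty$.

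Let $Q_\alpha(n,\rho,\varepsilon)$ be the least $T$ for which some randomized algorithm with at most $T$ calls succeeds with probability at least $1/2$, for every instance of width at most $\rho$ and every $\alpha$-oracle. Throughout,

$$s=\frac{\min\{\rho,n\}}{\varepsilon^2},\qquad \Lambda(a,b)=a\ln\Big(1+\frac ba\Big)+b\ln\Big(1+\frac ab\Big).$$

The function $\Lambda$ is symmetric, increasing in each argument and homogeneous of degree one. It satisfies

$$a\ln(1+b/a)\ \le\ \Lambda(a,b)\ \le\ a\big(1+\ln(1+b/a)\big).\tag{1}$$

For positive integers, $\Lambda(a,b)=\Theta\big(\log\binom{a+b}{a}\big)$.

### Previous results

The main theorem of [1] (Theorem 4.2) achieves ratio $\alpha-\varepsilon$ with $O(n^2\ln n/(\alpha\varepsilon^3\gamma))$ calls. It requires an $\alpha$-oracle for $f$ and also for the truncations of $f$ called $(\eta,\gamma)$-reductions.

The ellipsoid method with approximate separation achieves ratio $\alpha$ with a number of calls polynomial in $n$ and the bit length [2, 3]; see [4] for a leximin extension. No black-box reduction can beat ratio $\alpha$. The remaining question is the number of calls.

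The best upper bounds we know of are these.

| Method | Oracle calls |
|---|---|
| Multiplicative weights [5, 6] | $O(s\log n)$ |
| Max–min resource sharing, nearly exact oracle [7] | $O(n(\log n+\varepsilon^{-2}))$ |
| The same, arbitrary $\alpha$ [8] | $O(n(\log n+\varepsilon^{-2}\log\varepsilon^{-1}))$ |
| Routine application of cutting-plane methods [9, 10] | $O(n\log s)$ |

Together they give $O(\min\{s\log n,\ n\log s\})$. For $\rho=\infty$ this is $O(n\log(n/\varepsilon))$.

Klein and Young [11] asked for the optimal number of calls. They proved a lower bound of $\Omega_\delta(\min\{\rho\varepsilon^{-2}\log n,\ n^{1/2-\delta}\})$ and noted the large gap outside this range. The identity matrix gives a lower bound of $n$ when $\rho\ge n$.

For bounded payoffs and additive error $\varepsilon\ge C/\sqrt n$, Grønlund, Larsen and Mathiasen [12] showed that the optimal *support size* is $\Theta(\varepsilon^{-2}\log(n\varepsilon^2))$. Their algorithm still makes $\Theta(\varepsilon^{-2}\log n)$ calls, and then sparsifies.

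All these lower bounds count the support of the output, so they cannot exceed $n$. Recent bounds that are tight up to logarithms concern different models: matrix–vector products [13] and convex optimization in nondual geometries [14].

### New results

**Main Theorem.** *Let $n\ge2$, $0<\alpha\le1$, $0<\varepsilon\le1/20$ and $\max\{2,1/\alpha\}\le\rho\le\infty$. With absolute implied constants,*

$$Q_\alpha(n,\rho,\varepsilon)=\Theta(\Lambda(n,s))=\begin{cases}\Theta\big(s\log(1+n/s)\big)& \text{if } s\le n,\\[2pt] \Theta\big(n\log(1+s/n)\big)& \text{if } s\ge n.\end{cases}$$

*In particular, $Q_\alpha(n,\infty,\varepsilon)=\Theta(n\log(1/\varepsilon))$.*

It follows from three statements. In the first two, $0<\varepsilon\le1/2$.

**Theorem A.** *There is a deterministic algorithm that always succeeds and makes at most*

$$10\,n\ln\big(6\max\{1,\sqrt{s/n}\}\big)\ \le\ 10\,n\ln(6/\varepsilon)$$

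*calls. It needs to know neither $\alpha$ nor $\rho$. Its running time is polynomial in $n$, $\log(1/\varepsilon)$ and the bit length of the returned payoffs.*

**Theorem B.** *Given $\rho<\infty$, there is a deterministic algorithm that always succeeds and makes $O(\Lambda(n,\rho/\varepsilon^2))$ calls. In the real-number model, it has a randomized implementation with the same call bound, success probability $0.99$, and running time polynomial in $n$, $\rho$, $1/\varepsilon$ and the bit length of the payoffs.*

**Theorem C.** *Under the hypotheses of the Main Theorem, $Q_\alpha(n,\rho,\varepsilon)=\Omega(\Lambda(n,s))$.*

For the upper bound in the Main Theorem, use Theorem A if $s\ge n$. If $s<n$, then $\rho<n$ and $s=\rho/\varepsilon^2$, so Theorem B applies and runs in polynomial time.

The improvements over previous work are as follows.

* In the setting of [1] with fixed $\varepsilon$, the number of calls falls to the optimal $\Theta(n)$. The bound in [1] is $O(n^2\log n/(\alpha\gamma))$, and the best bound above is $O(n\log n)$. No $(\eta,\gamma)$-reduction is needed.
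* The upper bound is $o(\min\{s\log n,n\log s\})$ whenever $s=n^{1\pm o(1)}$. In the other ranges, Theorem C shows that the classical methods are optimal. Unlike support bounds, it grows beyond $n$.
* For payoffs in $[-1,1]$ and an exact oracle, additive error $\varepsilon$ takes only $O(\Lambda(n,\varepsilon^{-2}))$ calls. To see this, add $2$ to all payoffs and apply Theorem B with $\rho=3$ and error $\varepsilon/3$. So the support bound of [12] is attained by the number of calls itself.

We write $|\cdot|$ for the Euclidean norm and $\mathbf 1$ for the all-ones vector.

## 2. A stopping test

Suppose call $t$ sends $q_t$ and receives $X_t$. Put $v_t=q_t\cdot f(X_t)\ge\alpha\nu^*$. Both algorithms form a vector $a_t$ with

$$0\le a_t\le f(X_t)/v_t.$$

In particular, $a_t\in[0,\rho]^n$.

After each call they test, by linear programming, whether some $p\in\Delta_t$ satisfies $\sum_{\tau\le t}p_\tau a_\tau\ge(1-\varepsilon)\mathbf 1$. If so, they output $p$. This is a success, since

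$$\sum_\tau p_\tau f(X_\tau)\ \ge\ \alpha\nu^*\sum_\tau p_\tau a_\tau\ \ge\ (1-\varepsilon)\alpha\nu^*\mathbf 1.$$

If the test fails, the minimax theorem gives $q^*\in\Delta_n$ with

$$a_\tau\cdot q^*\le1-\varepsilon\qquad\text{for all }\tau\le t.\tag{2}$$

It remains to bound the number of failed tests.

## 3. Proof of Theorem A

We run the method of inscribed ellipsoids [9] in an enlarged simplex that allows *negative* weights. A small shift in the negative direction gives each cut slack proportional to its norm. This makes the bound independent of the width without costing a factor $\log n$.

Let $w(P)$ be the largest volume of an ellipsoid contained in a convex body $P$. The following lemma is essentially from [9]; we include a proof.

**Lemma 1.** *Let $E\subseteq P$ be an ellipsoid with centre $y$ and volume at least $0.99\,w(P)$. Let $P'\subseteq P$ be a convex body whose interior does not contain $y$. Then $w(P')\le0.9\,w(P)$.*

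*Proof.* Let $E'\subseteq P'$ be an ellipsoid. Choose affine coordinates in which $E'$ is the unit ball $B$ and $E=y+DB$, where $D$ is a positive diagonal matrix. Then $|y|\ge1$.

Let $u\cdot z\le b$ be an inequality valid for $P$. Its slacks at $y$ and at $0$ satisfy $\sigma\ge|Du|$ and $\sigma'\ge|u|$. Its slack at $y/2$ is $(\sigma+\sigma')/2$, and

$$\frac{\sigma+\sigma'}2\ge\Big|\frac{I+D}2u\Big|,\qquad \Big(\frac{\sigma+\sigma'}2\Big)^2=\sigma\sigma'+\frac{(u\cdot y)^2}4\ge u^\top\Big(D+\frac{yy^\top}4\Big)u.$$

So $P$ contains both $\frac y2+\frac{I+D}2B$ and $\frac y2+(D+yy^\top/4)^{1/2}B$. If $\lambda$ is the largest entry of $D$, then

$$\frac{w(P)^2}{\operatorname{vol}E\,\operatorname{vol}E'}\ge\max\Big\{\prod_j\frac{(1+D_{jj})^2}{4D_{jj}},\ 1+\frac{y^\top D^{-1}y}4\Big\}\ge1+\frac{\max\{(\lambda-1)^2,1\}}{4\lambda}\ge\frac98.$$

Hence $\operatorname{vol}E'\le\frac{8}{9\cdot0.99}\,w(P)\le0.9\,w(P)$. ∎

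**The algorithm.** All volumes, balls and interiors are taken in the hyperplane $\mathbf 1\cdot z=1$. Start with

$$P_0=\{z:\ \mathbf 1\cdot z=1,\ z_i\ge-1/n\text{ for all }i\}.$$

In round $t$:

1. Find an ellipsoid in $P_{t-1}$ of volume at least $0.99\,w(P_{t-1})$. Let $y$ be its centre and $y^+$ the coordinatewise positive part of $y$.
2. Query $q_t=y^+/\|y^+\|_1$.
3. Set $a_{t,i}=f_i(X_t)/v_t$ if $y_i>0$, and $a_{t,i}=0$ otherwise.
4. Run the stopping test. If it fails, set $P_t=P_{t-1}\cap\{z:a_t\cdot z\le1\}$.

By construction, $a_t\cdot y=\|y^+\|_1\ge1$.

**Lemma 2.** *If the test fails in round $t$, then $P_t$ contains a ball of radius $r_0=\min\{1/(2n),\ 1/(2\sqrt{ns})\}$. Its centre satisfies all the cuts strictly.*

*Proof.* With $q^*$ as in (2), let

$$z^*=\Big(1+\frac\varepsilon2\Big)q^*-\frac{\varepsilon}{2n}\mathbf 1.$$

Then $\mathbf 1\cdot z^*=1$ and $z_i^*+1/n\ge1/(2n)$. For each $a=a_\tau$, nonnegativity of $a$ and (2) give

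$$1-a\cdot z^*\ \ge\ \frac\varepsilon2\Big(1+\frac{\|a\|_1}n\Big)>0.$$

This slack is at least $\varepsilon|a|/(2n)$. By AM–GM and $|a|^2\le\rho\|a\|_1$, it is also at least $\varepsilon\sqrt{\|a\|_1/n}\ge\varepsilon|a|/\sqrt{n\rho}$. So it is at least $|a|/(2\sqrt{ns})$. ∎

Suppose the first $t$ tests fail. In each round the cut satisfies $a\cdot z^*<1\le a\cdot y$. So $y$ is not interior to the new polytope, and Lemma 1 applies.

The polytope $P_0$ is a regular simplex. Its largest inscribed ellipsoid is its inscribed ball, of radius $2/\sqrt{n(n-1)}\le3/n$. Therefore

$$r_0^{\,n-1}\le0.9^t(3/n)^{n-1},\qquad\text{so}\qquad t\le10(n-1)\ln\big(6\max\{1,\sqrt{s/n}\}\big).$$

Adding the final call gives the bound in Theorem A.

For the running time, note that each polytope used in step 1 is given explicitly, has diameter at most $3$, and contains a ball of radius $\varepsilon/(2n)$. An inscribed ellipsoid with at least $0.999$ times the largest volume can be found in polynomial time [15]. Its semi-axes are at least $(\varepsilon/n)^{O(n)}$. After shrinking it slightly, we can therefore round its centre within the hyperplane to $O(n\log(n/\varepsilon))$ bits per coordinate. So bit lengths do not accumulate between rounds. ∎

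## 4. Proof of Theorem B

When $s\ll n$, the usual volume argument needs too many rounds. We replace volume by a potential whose logarithm has range $O(\Lambda(n,\rho/\varepsilon^2))$, and which still drops by a constant factor at each cut.

We use two classical facts.

* **Grünbaum's inequality** (see [16]). A real log-concave random variable is at least its mean with probability at least $1/e$. Linear functionals of log-concave random vectors are log-concave.
* **The Prékopa–Leindler inequality** (see [17]). If nonnegative measurable functions on $\mathbb R^n$ satisfy $F(x)F'(x')\le H(\frac{x+x'}2)^2$ for all $x,x'$, then $\int F\int F'\le(\int H)^2$.

We also use the following elementary bound. If $\phi$ is continuous on the closed interval between $y$ and $y'$, and $\phi''\ge\kappa$ in its interior, then

$$\phi(y)+\phi(y')-2\phi\Big(\frac{y+y'}2\Big)\ \ge\ \frac\kappa4(y-y')^2.\tag{3}$$

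### 4.1 The potential

Put $S=300\rho/\varepsilon^2$ and $\lambda=S/n$. For $y\ge0$, define a scaled and tilted negative Bose–Einstein entropy,

$$\psi(y)=2\big[y\ln y-(1+y)\ln(1+y)+y\ln(1+1/\lambda)\big],\qquad\psi(0)=0.$$

Then

$$\psi'(y)=2\ln\frac{1+1/\lambda}{1+1/y},\qquad \psi''(y)=\frac2{y(1+y)},$$

and

$$-2\ln(1+\lambda)=\psi(\lambda)\ \le\ \psi(y)\ \le\ 2y\ln(1+1/\lambda).\tag{4}$$

For a nonempty compact convex set $K\subseteq S\Delta_n$ and $x\in\mathbb R^n$, define

$$G_x(y)=\sum_i\psi(y_i)+\tfrac12|x-y|^2,\qquad V_K(x)=\min_{y\in K}G_x(y),$$

$$Z(K)=(2\pi)^{-n/2}\int_{\mathbb R^n}e^{-V_K(x)}\,dx.$$

The function $V_K$ is a Moreau envelope. It is convex, and its unique minimizer $Y_K(x)$ is continuous in $x$. Its gradient $x-Y_K(x)$ is $1$-Lipschitz. Without the term $\psi$, the potential $Z$ would be a rescaled Wills functional [18].

**Lemma 3 (range).** $-2S\ln(1+n/S)\le\ln Z(K)\le5n\ln(1+S/n)$.

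*Proof.* Fix $y\in K$. By (4), $V_K(x)\le2S\ln(1+n/S)+|x-y|^2/2$. Integrating gives the lower bound.

For the upper bound, $V_K(x)\ge\sum_iv(x_i)$, where $v(x)=\min_{y\ge0}\{\psi(y)+(x-y)^2/2\}$. The optimality condition $x=y+\psi'(y)$ defines an increasing bijection from $(0,\infty)$ to $\mathbb R$. Put $\bar\psi=\psi-\psi(\lambda)\ge0$. Substitution gives

$$\int_{\mathbb R}e^{-v}=(1+\lambda)^2\int_0^\infty e^{-\bar\psi-\psi'^2/2}\,(1+\psi'')\,dy.$$

The part of the last integral containing $\psi''$ is at most $\int e^{-u^2/2}du=\sqrt{2\pi}$.

In the remaining part, the interval $[0,2\lambda]$ contributes at most $2\lambda$. For $y\ge2\lambda$ we have

$$\psi'(y)\ge2\ln\frac{2\lambda+2}{2\lambda+1}\ge\frac1{1+\lambda},\qquad\text{so}\qquad\int_{2\lambda}^\infty e^{-\bar\psi}\le1+\lambda.$$

Also,

$$e^{-\psi'^2/2}\le e^{1/2-\psi'}\le\sqrt e\,\Big(\frac\lambda{1+\lambda}\Big)^2\Big(2+\frac2{y^2}\Big).$$

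So $[2\lambda,\infty)$ contributes at most

$$\sqrt e\,\Big(\frac\lambda{1+\lambda}\Big)^2\Big(2(1+\lambda)+\frac1\lambda\Big)\le2\sqrt e\,\lambda\le4\lambda.$$

Altogether, $\int e^{-v}\le(1+\lambda)^2(\sqrt{2\pi}+6\lambda)\le\sqrt{2\pi}\,(1+\lambda)^5$. Multiply over the $n$ coordinates. ∎

### 4.2 Variance bounds

Fix $K$ and write $V=V_K$. Let $U$ be a random vector with density proportional to $e^{-V}$. It is log-concave, and it has Gaussian tails because $K$ is bounded. Put

$$Y=Y_K(U),\qquad\xi=U-Y,\qquad\mu=\mu(K)=\mathbb EY\in K.$$

**Lemma 4.** *For every $b\in\mathbb R^n$:*

*(a) $\mathbb E\xi=0$ and $\mathbb E(b\cdot\xi)^2\le|b|^2$. In particular, $\mathbb EU=\mu$.*

*(b) $\operatorname{Var}(b\cdot Y)\le\sum_ib_i^2\mu_i(1+\mu_i)$.*

*Proof.* (a) Using $Y_K(x)$ as a candidate minimizer at $x+h$ gives

$$V(x+h)\le V(x)+h\cdot(x-Y_K(x))+|h|^2/2.$$

By translation invariance of Lebesgue measure,

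$$1=\mathbb Ee^{V(U)-V(U+h)}\ge e^{-|h|^2/2}\,\mathbb Ee^{-h\cdot\xi}.$$

Take $h=\theta b$ and expand at $\theta=0$. The first-order term gives $\mathbb E\,b\cdot\xi=0$. The second-order term then gives the stated bound.

(b) We adapt Bobkov and Ledoux's proof of the Brascamp–Lieb inequality [17]. For $x,x'\in\mathbb R^n$, put

$$y=Y_K(x),\quad y'=Y_K(x'),\quad d=y-y',\quad M_i=\max\{y_i,y_i'\},\quad D_i=M_i(1+M_i).$$

Below, fractions with numerator $d_i^2=0$ are read as zero. Use $(y+y')/2$ as a candidate minimizer at $(x+x')/2$. Convexity of the squared norm and (3) give

$$V(x)+V(x')-2V\Big(\frac{x+x'}2\Big)\ \ge\ \sum_i\frac{d_i^2}{2D_i}.\tag{5}$$

Let $\Gamma(y)=\sum_ib_i^2y_i(1+y_i)$. We claim that for all $\theta>0$,

$$\theta\,b\cdot d\ \le\ \sum_i\frac{d_i^2}{2D_i}+\frac{\theta^2}2\Gamma(y)+C\theta^3,\tag{6}$$

where $C$ depends only on $b$ and $S$.

We check this coordinate by coordinate. If $\theta|b_id_i|\le d_i^2/(2D_i)$, there is nothing to prove. Otherwise $|d_i|\le2\theta|b_i|S(1+S)$, and so

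$$D_i\le y_i(1+y_i)+(1+2S)|d_i|\le y_i(1+y_i)+O_{b,S}(\theta).$$

The inequality $\theta|b_id_i|\le d_i^2/(2D_i)+\theta^2b_i^2D_i/2$ now proves (6).

By (5) and (6), Prékopa–Leindler applies to

$$F=e^{-V+\theta b\cdot Y_K-\theta^2\Gamma(Y_K)/2-C\theta^3},\qquad F'=e^{-V-\theta b\cdot Y_K},\qquad H=e^{-V}.$$

It yields

$$\ln\mathbb Ee^{\theta b\cdot Y-\theta^2\Gamma(Y)/2}+\ln\mathbb Ee^{-\theta b\cdot Y}\le C\theta^3.$$

Since $Y$ is bounded, the left side equals $\theta^2\big(\operatorname{Var}(b\cdot Y)-\frac12\mathbb E\Gamma(Y)\big)+O(\theta^3)$. Letting $\theta\to0$, we get

$$\operatorname{Var}(b\cdot Y)\le\frac12\sum_ib_i^2\big(\mu_i+\mu_i^2+\operatorname{Var}Y_i\big).\tag{7}$$

Taking $b$ to be the $i$th unit vector in (7) gives $\operatorname{Var}Y_i\le\mu_i+\mu_i^2$. Substituting this back into (7) proves (b). ∎

### 4.3 The effect of a cut

**Lemma 5.** *Let $a\in[0,\rho]^n$ satisfy $|a\cdot\mu-S|\le\varepsilon S/10$. If $K'=\{y\in K:a\cdot y\le(1-\varepsilon)S\}$ is nonempty, then $Z(K')\le\frac34Z(K)$.*

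*Proof.* **Step 1: $Y$ violates the cut by a margin, with constant probability.**

Split $a=a'+a''$, where $a'$ is supported on $\{i:\mu_i\ge1\}$ and $a''$ on the other coordinates. Then

$$a\cdot(Y-\mu)=a'\cdot(U-\mu)+N,\qquad N=-a'\cdot\xi+a''\cdot(Y-\mu).$$

Let $A'=\sum_i(a_i')^2\mu_i$ and $A''=\sum_i(a_i'')^2\mu_i$. By Lemma 4, the two terms of $N$ have second moments at most $A'$ and $2A''$. Hence

$$\mathbb EN^2\le\big(\sqrt{A'}+\sqrt{2A''}\big)^2\le3(A'+A'')\le3\rho\,a\cdot\mu\le3.15\,\rho S.$$

Chebyshev's inequality gives

$$\Pr[\,|N|>0.4\,\varepsilon S\,]\le\frac{3.15}{0.16\cdot300}<0.066.$$

By Grünbaum's inequality, $a'\cdot(U-\mu)\ge0$ with probability at least $1/e$. Therefore

$$\Pr[\,a\cdot Y\ge(1-\varepsilon/2)S\,]\ \ge\ 1/e-0.066\ >\ 0.3.\tag{8}$$

**Step 2: such a violation raises $V$.**

Suppose $y=Y_K(x)$ satisfies $a\cdot y\ge(1-\varepsilon/2)S$. Let $y'\in K'$, and define $d=y-y'$ and $M_i=\max\{y_i,y_i'\}$.

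The function $G_x$ is separable. Its second derivative in a coordinate $z$ is $1+\frac{2}{z(1+z)}\ge\frac1z$. Also $G_x(\frac{y+y'}2)\ge G_x(y)$, because $y$ minimizes $G_x$ over $K$. So (3) gives

$$G_x(y')-G_x(y)\ge\frac14\sum_i\frac{d_i^2}{M_i}.$$

Let $\delta=a\cdot d\ge\varepsilon S/2$. We have

$$\sum_ia_i^2M_i\le\rho\,(a\cdot y+a\cdot y')\le\rho(\delta+2S).$$

By Cauchy–Schwarz, and since $\delta^2/(\delta+2S)$ increases with $\delta$,

$$G_x(y')-G_x(y)\ \ge\ \frac{\delta^2}{4\rho(\delta+2S)}\ \ge\ \frac{\varepsilon^2S}{36\rho}\ >\ 8.$$

Thus $V_{K'}(U)\ge V_K(U)+8$ on the event in (8). Since $V_{K'}\ge V_K$ everywhere,

$$\frac{Z(K')}{Z(K)}=\mathbb Ee^{V_K(U)-V_{K'}(U)}\le0.7+0.3e^{-8}<\frac34.\qquad∎$$

### 4.4 The algorithm

Start with $K_0=S\Delta_n$. In round $t$:

1. Query any $q_t\in\Delta_n$ with $\|q_t-\mu(K_{t-1})/S\|_1\le\varepsilon/(10\rho)$. The deterministic algorithm takes $q_t=\mu(K_{t-1})/S$.
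2. Set $a_t=f(X_t)/v_t$ and run the stopping test.
3. If it fails, set $K_t=\{y\in K_{t-1}:a_t\cdot y\le(1-\varepsilon)S\}$.

Since $a_t\cdot q_t=1$ and $a_t\in[0,\rho]^n$, we have $|a_t\cdot\mu(K_{t-1})-S|\le\varepsilon S/10$. If the first $t$ tests fail, then $K_t$ contains $Sq^*$ by (2), so it is nonempty. Lemmas 3 and 5 give

$$t\ln(4/3)\le\ln Z(K_0)-\ln Z(K_t)\le5\Lambda(n,S).$$

So the algorithm stops after at most $T=1+18\Lambda(n,S)=O(\Lambda(n,\rho/\varepsilon^2))$ calls.

**Implementation.** Only step 1 needs comment, and it uses no oracle calls. For a convex $V$ with $1$-Lipschitz gradient, the averaged Langevin algorithm [19] started at $y$ samples $U$ to total variation distance $\delta$. It uses a number of gradient evaluations polynomial in $n$, $1/\delta$ and an upper bound on $\mathbb E|U-y|^2$. For any $y\in K$, Lemma 4(a) gives $\mathbb E|U-y|^2\le2n+4S^2$.

Each gradient $x-Y_K(x)$ comes from a strongly convex program over an explicit polytope. It can be computed to exponentially small error in polynomial time. Each Langevin step adds Gaussian noise of inverse-polynomial variance, so these errors change the sampled distribution negligibly.

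Finally, $Y/S$ lies in $\Delta_n$. Take $\delta=\varepsilon/(40\rho n)$ and average polynomially many independent samples of $Y/S$. By Hoeffding's inequality, the average is an admissible $q_t$ with probability at least $1-1/(100T)$. We stop after at most $T$ calls, and a union bound completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We first take $\alpha=1$ and write $Q=Q_1(n,\rho,\varepsilon)$. Put

$$r=\lfloor\min\{\rho,n\}/2\rfloor\ge1,\qquad m=\lfloor n/r\rfloor\ge2,\qquad k=\varepsilon^{-2}\ge400.$$

Then $n\le2rm$ and $s\le4rk$, so $\Lambda(n,s)\le4r\Lambda(m,k)$. It suffices to prove $Q=\Omega(r\Lambda(m,k))$.

### 5.1 Direct sums

A *block* is an instance with at most $m$ scenarios, payoffs in $[0,2]$, and optimal value $1$. We combine $r$ blocks by taking disjoint unions of their scenarios and of their solutions. A solution pays $0$ outside its own block. We duplicate scenarios to reach exactly $n$; a query's weights on duplicates can simply be merged.

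For a set $J$ of solutions of one block, let $\operatorname{val}(J)$ be the best value in that block of a distribution on $J$, with $\operatorname{val}(\emptyset)=0$. Given one such set $J_b$ per block, the best value in the combined instance is

$$\Big(\sum_{b=1}^r\frac1{\operatorname{val}(J_b)}\Big)^{-1},$$

read as $0$ if some $\operatorname{val}(J_b)$ is zero. Indeed, achieving value $\nu$ requires probability mass $\nu/\operatorname{val}(J_b)$ on block $b$. In particular, $\nu^*=1/r$, and the width is at most $2r\le\rho$.

Put $\beta=2.5\varepsilon$. Call a block *solved* if its returned solutions have $\operatorname{val}>1-\beta$. If at least half the blocks are unsolved, the output has value at most

$$\frac1r\cdot\frac{1-\beta}{1-\beta/2}\ \le\ \frac{1-\beta/2}{r}\ <\ \frac{1-\varepsilon}r.$$

Therefore **every successful run solves more than $r/2$ blocks**.

### 5.2 A lower bound beyond support size

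The next construction adapts the bisection technique of Nemirovski and Yudin [20] and the string-guessing analysis of Braun, Guzmán and Pokutta [21]. In each block, one indispensable solution stays hidden until many random bits have been revealed.

**Lemma 6.** *Let $d$ be a power of two with $2d\le m$. Let $L\ge1$ be an integer with $16^L\le\sqrt{k/d}\,/8$. Then $Q\ge rdL/8$.*

*Proof.* **The block.** Let $H$ be a $d\times d$ Hadamard matrix with rows $H_j$, and put $h_j=(H_j,-H_j)\in\{\pm1\}^{2d}$. For a string $\sigma$ of signs, let

$$c(\sigma)=\frac1{\sqrt d}\sum_{u=1}^{|\sigma|}\sigma_u4^{-u}.$$

For $\sigma$ of length $\ell-1<L$ and $b\in\{\pm1\}$, define the affine function

$$g_{\sigma b}(x)=\frac{16^{-\ell}}{3\sqrt d}-b\,4^{-\ell}\big(x-c(\sigma)\big).$$

The block has $2d$ scenarios. Its *potential solutions* are:

* a special solution $\star$, which pays $1$ in every scenario;
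* the pairs $(j,\tau)$ with $j\in[d]$ and $1\le|\tau|\le L$, which pay $1+g_\tau(h_{j,i})$ in scenario $i$.

All payoffs lie in $[0,2]$, because $|g_\tau(\pm1)|\le\frac1{48}+\frac13$.

Draw uniformly random strings $\omega_1,\dots,\omega_d\in\{\pm1\}^L$, independently within and across blocks. The solutions actually *present* are $\star$ and those $(j,\tau)$ for which $\tau$ is a prefix of $\omega_j$.

**A block is solved only if $\star$ is returned.** Let $c=(c(\omega_j))_{j\le d}$ and $z=H^\top c/d$. Then $Hz=c$, and

$$\|z\|_1\le\sqrt d\,|z|=|c|\le1/3.$$

Write $z=z^+-z^-$ in positive and negative parts. Add a nonnegative multiple of $\mathbf 1$ to $(z^+,z^-)$ to obtain $q\in\Delta_{2d}$. Since $h_j\cdot\mathbf 1=0$, we have $h_j\cdot q=c(\omega_j)$ for every $j$.

If $\sigma b$ is the prefix of $\omega_j$ of length $\ell$, then $b\,(c(\omega_j)-c(\sigma))\ge\frac23\,4^{-\ell}/\sqrt d$. So the $q$-weighted payoff of $(j,\sigma b)$ is

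$$1+g_{\sigma b}(c(\omega_j))\ \le\ 1-\frac{16^{-\ell}}{3\sqrt d}\ \le\ 1-\frac{8\varepsilon}3\ \le\ 1-\beta.$$

Hence the block has optimal value exactly $1$, and it cannot be solved without $\star$.

**An ordering property.** For $\sigma$ of length $\ell-1<L$, let

$$\bar g_\sigma(x)=\max_{b=\pm1}g_{\sigma b}(x)=\frac{16^{-\ell}}{3\sqrt d}+4^{-\ell}|x-c(\sigma)|>0.$$

If $\ell<L$, the triangle inequality gives

$$\bar g_{\sigma b}(x)\le\Big(\frac1{48}+\frac14\Big)\frac{16^{-\ell}}{\sqrt d}+4^{-\ell-1}|x-c(\sigma)|<\bar g_\sigma(x).$$

Suppose the restriction $q$ of a query to the block has total mass $w>0$. Then $(j,\tau)$ has weighted payoff $w\,(1+g_\tau(h_j\cdot q/w))$, and $\star$ has weighted payoff $w$. Iterating the last inequality gives:

> $(*)$ For every $j$ and every $\sigma$ with $|\sigma|<L$, one of the two potential solutions $(j,\sigma b)$, $b=\pm1$, has strictly larger weighted payoff than $\star$, and than every $(j,\tau)$ with $\tau$ extending $\sigma$ by two or more bits.

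**The oracle.** Given a query, list the potential solutions of all blocks of positive mass in nonincreasing order of weighted payoff. Break ties in a fixed order. Return the first entry that is present. This is an exact oracle.

We simulate it by revealing the random bits only when needed. The revealed bits of each string will always form a prefix. The scan skips entries known to be absent, and stops at an entry known to be present.

Suppose the scan reaches an undecided entry $(j,\tau)$, and let $\sigma$ be the revealed prefix of $\omega_j$. Then $\tau$ properly extends $\sigma$. Both entries $(j,\sigma b)$ are undecided, so the scan has passed neither of them. By $(*)$, $\tau$ must be one of these two strings.

Reveal the next bit of $\omega_j$. Conditioned on the whole history, this bit is uniform. So with probability $1/2$ the entry is present and the scan stops. Otherwise the entry is absent and the scan continues. Each call therefore reveals at most $2$ bits in expectation.

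By $(*)$ again, the scan cannot reach a block's solution $\star$ until all $dL$ bits of that block are revealed. So a successful run reveals at least $rdL/2$ bits.

By Markov's inequality, an algorithm with $T$ calls succeeds on this random instance with probability at most $4T/(rdL)$. Success probability $1/2$ on every instance therefore requires $T\ge rdL/8$. ∎

### 5.3 A support lower bound

For a single block, a bound of the following order is due to [12], extending [11]. We give a short proof that covers the full range we need.

**Lemma 7.** *Let $d,\ell\ge1$ be integers with $d\le k/400$ and $64d\,2^\ell\le m$. Then $Q\ge rd\ell/4$.*

*Proof.* Put $M=64d$. We first recall why there are vectors $u_1,\dots,u_M\in\{\pm1\}^d$ with

$$\frac1M\sum_j|u_j\cdot z|\ge\frac{|z|}4\qquad\text{for all }z\in\mathbb R^d.\tag{9}$$

Choose them uniformly and independently. For a unit vector $z$ and a uniform sign vector $u$, we have $\mathbb E(u\cdot z)^2=1$ and $\mathbb E(u\cdot z)^4\le3$. Hölder's inequality gives $\mathbb E|u\cdot z|\ge1/\sqrt3$. With independent random signs $\zeta_j$, the standard symmetrization and contraction inequalities [22] give

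$$\mathbb E\sup_{|z|=1}\Big(\mathbb E|u\cdot z|-\frac1M\sum_j|u_j\cdot z|\Big)\le\frac2M\,\mathbb E\sup_{|z|=1}\sum_j\zeta_j|u_j\cdot z|\le\frac2M\,\mathbb E\Big|\sum_j\zeta_ju_j\Big|\le2\sqrt{\frac dM}=\frac14.$$

Since $1/\sqrt3-1/4>1/4$, some choice satisfies (9).

The block has $N=d\ell$ solutions. It has one scenario for each pair $(j,\eta)\in[M]\times\{\pm1\}^\ell$. To this scenario associate the vector

$$A=(\eta_1u_j,\dots,\eta_\ell u_j)\in\{\pm1\}^N.$$

Let $p^\circ$ be the uniform distribution on the $N$ solutions. In this scenario, solution $e$ pays $1+(A_e-A\cdot p^\circ)/2\in[0,2]$.

For $p\in\Delta_N$, write $p-p^\circ=(z_1,\dots,z_\ell)$ with each $z_g\in\mathbb R^d$. By (9), the value of $p$ is

$$1-\frac12\max_j\sum_g|u_j\cdot z_g|\ \le\ 1-\frac18\sum_g|z_g|\ \le\ 1-\frac{\|p-p^\circ\|_1}{8\sqrt d}.$$

So the block has optimal value $1$, attained at $p^\circ$.

If $p$ has support at most $N/2$, then $\|p-p^\circ\|_1\ge1$. Its value is then at most $1-1/(8\sqrt d)\le1-\beta$. So solving a block requires more than $N/2$ of its solutions. Each call returns one solution, and a successful run solves more than $r/2$ blocks. ∎

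### 5.4 Choice of parameters

There are three cases. In each we bound $\Lambda(m,k)$ using (1) and symmetry.

**Case 1: $k\ge10^4m$.** Let $d$ be the power of two in $(m/4,m/2]$, and put $L=\lfloor\log_{16}(\sqrt{k/d}\,/8)\rfloor$. Then $L\ge1$ and $L=\Omega(\ln(k/m))$. Lemma 6 gives

$$Q=\Omega\big(rm\ln(k/m)\big)=\Omega(r\Lambda(m,k)).$$

**Case 2: $k<10^4m$ and $m\ge128$.** Put $d=\lfloor\min\{k/400,\ m/128\}\rfloor$ and $\ell=\lfloor\log_2(m/(64d))\rfloor$. Then $d\ge1$ and $d=\Omega(k)$. Since $m/(64d)\ge\max\{2,m/k\}$, we have $\ell\ge1$ and $\ell=\Omega(1+\ln(1+m/k))$. Lemma 7 gives $Q=\Omega(r\Lambda(m,k))$.

**Case 3: $k<10^4m$ and $m<128$.** Here $\Lambda(m,k)=O(1)$. Blocks with one scenario and one solution give $Q\ge r$.

This proves Theorem C for $\alpha=1$.

### 5.5 Approximate oracles

For $\alpha<1$, add to each instance above one solution that pays $1/(\alpha r)$ in every scenario. Keep the old oracle, which never returns the new solution.

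The old oracle's answer has weighted payoff at least $1/r$ and is best among the old solutions. So it is an $\alpha$-oracle for the new instance.

The new optimum is $1/(\alpha r)$. The added solution attains this value, and under the old minimax weights no solution exceeds it. The target value is therefore still $(1-\varepsilon)/r$, and the width is at most $\max\{2r,1/\alpha\}\le\rho$. The same lower bounds apply. This proves Theorem C and the Main Theorem. ∎

The hard instances lie within the framework of [1]. Take the potential solutions as the ground set, with linear objectives, and let the independent sets be $\emptyset$ and the present singletons.
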